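\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Well-posedness of obstacle problems with a mass constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study obstacle problems with prescribed total mass, in which one scalar function of time is an additional unknown.
For branching Brownian motion with selection in $\R^d$, this unknown is the barrier. We prove well-posedness of the free boundary problem and the hydrodynamic limit for a general fitness function, without any symmetry.
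For the obstacle--mass constraint problem for scalar conservation laws, the unknown is a growth rate. We prove the uniqueness conjectured by Amorim, Neves and Rodrigues, and extend the theory to obstacles that are continuous in time and H\"older continuous in space with exponent above $1/2$.
Following Liu and Zhang, we substitute the barrier for the solution in the reflection term. This gives two one-sided $L^1$ estimates, and at each instant one of them is free of the additional unknown.
\end{abstract}

\section{Introduction}

This paper concerns obstacle problems of the form
\begin{equation}\label{eq:general}
\partial_tu=\mathcal Au-\nu,\qquad 0\le u\le\psi,\qquad \int_{\R^d}u(x,t)\dd x=1,
\end{equation}
where the nonnegative measure $\nu$ acts only where $u$ meets the barrier $\psi$. The operator $\mathcal A$ creates mass and $\nu$ removes it. To balance the two, a scalar function of time must be left free and found together with $u$. We consider two instances.

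The first comes from branching Brownian motion with selection ($N$-BBM). Fix a fitness function $F:\R^d\to\R$ and a probability measure $p$ on $\R^d$. Each of $N$ particles moves as an independent Brownian motion. At rate one it produces a child, displaced from it by an independent vector with law $p$; the usual model has $p=\delta_0$. At each birth, a particle of least fitness among the $N+1$ is removed. The expected limit as $N\to\infty$ (see \cite{BZ,BBNP1}) is the \emph{selection problem}
\begin{equation}\label{eq:S}
\partial_tu=\tfrac12\Delta u+p*u\ \text{ in }\{F(x)>\ell(t)\},\qquad u=0\ \text{ elsewhere},\qquad\int u\dd x=1,
\end{equation}
with unknown level $\ell(t)$. This is \eqref{eq:general} with $\psi=+\infty$ on $\{F>\ell(t)\}$ and $\psi=0$ elsewhere. To our knowledge, uniqueness and the hydrodynamic limit have been proved only when the problem reduces to one dimension, as on the line or for $F(x)=-|x|$.

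The second is the \emph{obstacle--mass problem} of Amorim, Neves and Rodrigues \cite{ANR},
\begin{equation}\label{eq:G}
\partial_tu+\nabla\cdot f(u)=\lambda(t)u-\nu,\qquad 0\le u\le\psi,\qquad\int u\dd x=1,
\end{equation}
with given $\psi$ and unknown rate $\lambda\ge0$. They constructed entropy solutions for $BV$ data and weakly differentiable obstacles, and conjectured uniqueness.

The difficulty is the same in both cases. Two solutions have different barriers or different sources, so the comparison principle does not apply. Moreover, $\nu$ may be singular, and an $L^1$ estimate multiplies it by a discontinuous function of the solutions.

\subsection{Main results}

\begin{theorem}[Theorems \ref{thm:uniqS} and \ref{thm:exS}]
Let $F$ satisfy Assumption \ref{ass:F}. For every probability measure $\mu_0$, problem \eqref{eq:S} has a unique weak solution with initial value $\mu_0$. Any two weak solutions satisfy
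\[
\|u_1(t)-u_2(t)\|_{L^1}\le e^t\|\mu_{0,1}-\mu_{0,2}\|_{TV}.
\]
If the initial empirical measures of the $N$-BBM converge to $\mu_0$, then its empirical measures converge in probability to this solution, uniformly on $[0,T]$.
\end{theorem}

For $d\ge2$, the assumption holds for every Morse function, and for every convex or concave function with at most one extremum point. In particular it holds for $F=\pm\|\cdot\|$ with any norm.

\begin{theorem}[Theorems \ref{thm:uniqG} and \ref{thm:exG}, Proposition \ref{prop:ANR}]
Let $f$ and $\psi$ satisfy Assumption \ref{ass:psi}, and write $\mathrm d\Lambda=\lambda\dd t$. Any two kinetic solutions of \eqref{eq:G} satisfy
\begin{equation}\label{eq:stabG}
\|u_1(t)-u_2(t)\|_{L^1}\le e^{\min\{\Lambda_1(t),\Lambda_2(t)\}}\|u_{0,1}-u_{0,2}\|_{L^1}.
\end{equation}
Under the compatibility condition \eqref{eq:comp}, there is exactly one solution $(u,\Lambda,\nu)$, and the penalized solutions converge to it. Estimate \eqref{eq:stabG} also holds for the entropy solutions of \cite{ANR}, for every positive $\psi\in W^{1,1}_{\mathrm{loc}}$.
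\end{theorem}

For $f\in C^2$, the obstacle needs only uniform continuity in time and a spatial modulus $o(r^{1/2})$. The multiplier $\mathrm d\Lambda$ may then be a singular measure. We do not treat rougher obstacles in \eqref{eq:G}, and we prove no regularity of $\ell$ beyond upper semicontinuity.

\subsection{The barrier substitution under a mass constraint}

\textbf{(I)}\quad We start from an idea of Liu and Zhang \cite{LZ}, which builds on the entropy formulation of Du and Liu \cite{DL}. For a penalization $\nu_n=n(u_n-\psi)^+$, the reflection term in the kinetic equation can be written as
\begin{equation}\label{eq:subst}
-\delta_0(\xi-u_n)\nu_n=-\delta_0(\xi-\psi)\nu_n+\partial_\xi\big(\nu_n\one_{\{\psi<\xi<u_n\}}\big).
\end{equation}
The first term on the right passes to weak limits, and the second has the sign of a kinetic measure. When two solutions are compared, the other solution is also bounded by the barrier inside the reflection term. Only the mollified barrier is then integrated against $\nu$. With symmetric kernels this gives the weight $1/2$, and the reflection terms cancel in the estimate for $|u_1-u_2|$.

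\textbf{(II)}\quad That cancellation is not enough here, since it leaves an error caused by the difference of the two scalar unknowns. We choose the kernels so that the barrier gets weight zero. For \eqref{eq:S} we shift the spatial kernel towards higher fitness. For \eqref{eq:G} we use a kernel in $\xi$ with mean zero and almost all of its mass on one side. With $W=\int(u_1-u_2)^+\dd x$, we obtain, respectively,
\begin{equation}\label{eq:onesided}
\mathrm dW\le W\dd t+\one_{\{\ell_1<\ell_2\}}\dd t,\qquad
\mathrm dW\le W\dd\Lambda_1+(\mathrm d\Lambda_1-\mathrm d\Lambda_2)^+ .
\end{equation}

\textbf{(III)}\quad The masses are equal, so also $W=\int(u_2-u_1)^+\dd x$. Hence \eqref{eq:onesided} holds for the same $W$ with the indices exchanged. The two error terms are mutually singular measures in time, so they can both be dropped. We never need to estimate $\ell_1-\ell_2$ or $\Lambda_1-\Lambda_2$.

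\subsection{Comments on the results and main contributions}
\begin{itemize}
\item In \cite{LZ}, and in its first-order counterpart \cite{LZ2}, the barrier and the forcing are given. We take from \cite{LZ} the identity \eqref{eq:subst} and the bound by the barrier in the reflection term. The choice of kernels and the treatment of the mass constraint are what we add. Shifted kernels near a fixed boundary go back to Carrillo \cite{Ca}.
\item Step (III) is an analytic version of Loynes' uniqueness argument for Root barriers \cite{Lo}; see \cite{BEES} for its use in inverse first-passage problems. That argument concerns exact hitting times. A limit of the particle system is only known to satisfy a support condition, and step (II) lets us work with that condition directly.
\item For the obstacles of \cite{ANR} the measure $\nu$ is a function, and step (III) together with classical theory settles the conjecture (Appendix \ref{app}). The kinetic formulation is what allows singular $\nu$. An $L^1$ contraction for a different mass-conserving obstacle problem, of parabolic type, was proved in \cite{LNRV}.
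\end{itemize}

\subsection{Overview of the literature}
Durrett and Remenik \cite{DR} derived a free boundary problem from a branching--selection system on the line. For the $N$-BBM on the line, the hydrodynamic limit is due to De Masi, Ferrari, Presutti and Soprano-Loto \cite{DFPS}, and global solvability to Berestycki, Brunet and Penington \cite{BBP}. N.~Berestycki and Zhao \cite{BZ} studied the shape of the system in $\R^d$. Berestycki, Brunet, Nolen and Penington \cite{BBNP1,BBNP2} treated $F=-|x|$ through the radial distribution function, which satisfies a comparison principle. Atar \cite{At1} introduced a weak formulation on the line in terms of the removal measure, and Definition \ref{def:S} is modelled on it. He treated general fitness functions in $\R^d$ for motionless particles in \cite{At2}. Obstacle problems for conservation laws without a mass constraint were studied by L\'evi \cite{Le}.

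\subsection{Organization of the paper}
Section \ref{sec:pre} contains the assumptions and the notions of solution. Section \ref{sec:uniq} proves stability and uniqueness. Section \ref{sec:ex} constructs solutions from the particle system and by penalization. Appendix \ref{app} treats the entropy solutions of \cite{ANR}.

\section{Preliminaries}\label{sec:pre}

Fix $T<\infty$ and put $Q_T=\R^d\times(0,T)$. Let $\kappa_\varsigma$ be a standard mollifier on $\R^d$, supported in the ball of radius $\varsigma$, and write $g^\varsigma=g*\kappa_\varsigma$. For a measure, $\|\cdot\|_{TV}$ is the total mass of its variation. A compact set $K$ has \emph{zero capacity} if there are $\zeta_j\in C_c^\infty(\R^d;[0,1])$, equal to $1$ on $K$, with $\zeta_j\to0$ in $H^1$.

\subsection{The assumptions on the fitness and the obstacle}

\begin{assumption}\label{ass:F}
The function $F$ is continuous, and there is a closed Lebesgue null set $Z$ with the following properties.
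\begin{itemize}
\item[(i)] For each $x_0\notin Z$ there are a ball $B$ centred at $x_0$, a vector $e$ and $h_0>0$ such that $F(x-he)<F(x)$ for $x\in\overline B$ and $0<h<h_0$.
\item[(ii)] Every compact subset of $Z\cap\{F<\sup F\}$ has zero capacity.
\end{itemize}
\end{assumption}

For $F\in C^1$ one may take $Z=\{\nabla F=0\}$, provided that this set has zero capacity. Points have zero capacity when $d\ge2$.

\begin{assumption}\label{ass:psi}
The flux $f\in C^1(\R;\R^d)$ satisfies $f(0)=0$; we write $a=f'$. The obstacle is uniformly continuous on $\R^d\times[0,T]$, and $0<\psi_*\le\psi\le M$. Its modulus of continuity $\omega_\psi$ in $x$, taken uniformly in $t$, satisfies one of the following:
\begin{itemize}
\item[(a)] $\omega_\psi(r)=O(r)$;
\item[(b)] $\omega_\psi(r)=o(r^{1/(1+\gamma)})$, where $a\in C^{0,\gamma}_{\mathrm{loc}}$ and $0<\gamma\le1$.
\end{itemize}
The initial value satisfies $0\le u_0\le\psi(\cdot,0)$ and $\int u_0=1$.
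\end{assumption}

Only the values of $f$ on $[0,M]$ matter in \eqref{eq:G}. We therefore take $a$ bounded and uniformly continuous with modulus $\omega_a$, and globally H\"older in case (b). There is then a scale $\delta=\delta(\varsigma)\to0$ with
\begin{equation}\label{eq:scales}
\omega_\psi(\varsigma)/\delta\to0,\qquad\delta\,\omega_a(\delta)/\varsigma\to0\qquad\text{as }\varsigma\to0.
\end{equation}
In case (a), let $\delta/\varsigma\to\infty$ slowly enough. In case (b), let $\delta/\varsigma^{1/(1+\gamma)}\to0$ slowly enough.

\subsection{The weak formulation of the selection problem}

Put $\mathcal A^*\phi=\frac12\Delta\phi+\int\phi(\cdot+y)\,p(\mathrm dy)$. For probability measures $(\mu_t)_{t\in[0,T]}$, measurable in $t$, and a finite measure $\nu\ge0$ on $\R^d\times[0,T]$, consider the identity
\begin{equation}\label{eq:weakS}
\langle\mu_t,\phi\rangle=\langle\mu_0,\phi\rangle+\int_0^t\langle\mu_s,\mathcal A^*\phi\rangle\dd s-\int_{\R^d\times[0,t]}\phi\dd\nu,\qquad\phi\in C_c^2(\R^d),\ t\in[0,T].
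\end{equation}
The semigroup of $\frac12\Delta+p\,*$ is convolution with a density $g_t\ge0$. It satisfies $\|g_t\|_{L^1}=e^t$ and $\|g_t\|_\infty\le e^t(2\pi t)^{-d/2}$, and it is continuous in $L^1$ for $t>0$.

\begin{lem}\label{lem:linear}
Suppose that \eqref{eq:weakS} holds. Then $\nu=\nu_t(\mathrm dx)\dd t$ with probability measures $\nu_t$, and $\mu_t=u(t)\dd x$ for $t>0$, where
\[
u\in C((0,T];L^1)\cap L^2_{\mathrm{loc}}((0,T];H^1),\qquad\|g_t*\mu_0-u(t)\|_{L^1}=e^t-1 .
\]
Moreover, $\nu(K\times(0,T))=0$ for every compact set $K$ of zero capacity.
\end{lem}

\begin{proof}
By a cutoff, \eqref{eq:weakS} extends to $\phi\in C_b^2$. Taking $\phi=1$ gives $\nu(\R^d\times[0,t])=t$. Testing with solutions of the adjoint equation gives
\[
\mu_t=g_t*\mu_0-\int_0^tg_{t-s}*\nu_s\dd s .
\]
This yields the density, its continuity, the $L^1$ identity and the bound $u(t)\le e^t(2\pi t)^{-d/2}$. Multiplying the mollified equation by $u^\varsigma\ge0$, we get
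\[
\int_s^T\|\nabla u^\varsigma\|_{L^2}^2\dd t\le\|u(s)\|_{L^2}^2+2\int_s^T\|u\|_{L^2}^2\dd t,
\]
and hence the $H^1$ bound. Finally, for $0\le\alpha\in C_c^\infty(0,T)$,
\[
\int\alpha\zeta_j\dd\nu=\int_{Q_T}\Big(\alpha'u\zeta_j+\alpha\,(p*u)\zeta_j-\tfrac12\alpha\nabla u\cdot\nabla\zeta_j\Big)\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{defn}\label{def:S}
A \emph{weak solution} of \eqref{eq:S} is a pair $(u,\nu)$ as in Lemma \ref{lem:linear} which satisfies the Skorokhod condition $\nu(\Omega)=0$, where
\[
\ell(t):=\operatorname{ess\,inf}\{F(x):u(x,t)>0\},\qquad\Omega:=\{(x,t)\in Q_T:F(x)>\ell(t)\}.
\]
\end{defn}

\begin{rem}
Since $u$ is continuous in $L^1$, the function $\ell$ is upper semicontinuous and $\Omega$ is open. The equation in \eqref{eq:S} holds in $\Omega$. Level sets of $F$ are null by Assumption \ref{ass:F}(i), so $u=0$ a.e.\ outside $\Omega$. With the $H^1$ bound, this is the Dirichlet condition in the Sobolev sense.

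Conversely, a continuous nonnegative classical solution of \eqref{eq:S} is a weak solution. If $S$ is convex, nondecreasing and zero near $0$, then $\partial_tS(u)\le\frac12\Delta S(u)+S'(u)\,p*u$ in all of $Q_T$. Letting $S(r)\uparrow r$ produces a measure $\nu\ge0$, which vanishes where the equation holds.
\end{rem}

\subsection{The kinetic formulation of the obstacle--mass problem}

Write $\chi_u(x,\xi)=\one_{\{\xi<u(x)\}}$ and $\bar\chi=1-\chi$. In this subsection and in the proofs for \eqref{eq:G}, brackets denote integration in $(x,\xi)$.

\begin{defn}\label{def:G}
A \emph{generalized kinetic solution} of \eqref{eq:G} is a triple $(\chi,\Lambda,\nu)$ with the following properties.
\begin{itemize}
\item[(i)] $\Lambda\in C([0,T])$ is nondecreasing with $\Lambda(0)=0$, and $\nu\ge0$ is a finite measure on $\R^d\times[0,T)$.
\item[(ii)] $\chi:\R^d\times\R\times[0,T)\to[0,1]$ is Borel. For each $t$ it is nonincreasing in $\xi$, equals $1$ for $\xi<0$ and $0$ for $\xi>\psi(x,t)$, and satisfies $\int_{\R^d}\int_0^\infty\chi(t)=1$.
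\item[(iii)] There is a Radon measure $q\ge0$, with bounded support in $\xi$, such that for all $\phi\in C_c^1(\R^d\times\R)$ and $t\in[0,T)$,
\begin{align}
\langle\chi(t),\phi\rangle={}&\langle\chi_{u_0},\phi\rangle+\int_0^t\langle\chi,a(\xi)\cdot\nabla\phi\rangle\dd s+\int_0^t\langle\chi,\partial_\xi(\xi\phi)\rangle\dd\Lambda\nonumber\\
&-\int_{\{s\le t\}}\partial_\xi\phi\dd q(x,\xi,s)-\int_{\{s\le t\}}\phi(x,\psi(x,s))\dd\nu(x,s).\label{eq:kin}
\end{align}
\end{itemize}
If $\chi(t)=\chi_{u(t)}$ for every $t$, we call $(u,\Lambda,\nu)$ a \emph{kinetic solution}. A time $t$ is \emph{saturated} if $u(x,t)\in\{0,\psi(x,t)\}$ for a.e.\ $x$.
\end{defn}

The Skorokhod condition is encoded by the last term of \eqref{eq:kin}, where $\phi$ is evaluated at the barrier. By \eqref{eq:kin}, $\chi$ is weakly-$*$ right-continuous and has left limits $\chi^-$; we set $\chi^-(0)=\chi_{u_0}$. These limits are nonincreasing in $\xi$. They vanish above $\psi$, because $\psi$ is continuous.

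\section{Uniqueness of solutions}\label{sec:uniq}

We first record step (III).

\begin{lem}\label{lem:switch}
Let $W\ge0$ be a bounded Borel function on an interval, and let $m_1,m_2,m$ be finite nonnegative measures without atoms. Suppose that $m_1\wedge m_2\le Wm$ and
\[
W(t)-W(s)\le m_j((s,t])\qquad\text{for all }s<t\text{ and }j=1,2 .
\]
Then $W(t)\le e^{m((s,t])}W(s)$ for all $s<t$.
\end{lem}

\begin{proof}
Choose a Borel set $E\subset(s,t]$ such that $m_1\le m_2$ on $E$ and $m_2\le m_1$ on $(s,t]\setminus E$. Approximate $E$ within $\varepsilon$ in the measure $m_1+m_2$ by a finite union $E'$ of half-open intervals. Use $j=1$ on the intervals of $E'$ and $j=2$ on the remaining intervals. Summing gives $W(t)-W(s)\le(m_1\wedge m_2)((s,t])+\varepsilon$. Let $\varepsilon\to0$ and apply Gronwall's lemma.
\end{proof}

\subsection{The selection problem}

\begin{thm}\label{thm:uniqS}
Let Assumption \ref{ass:F} hold, and let $(u_i,\nu_i)$, $i=1,2$, be weak solutions with initial values $\mu_{0,i}$. Then
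\[
\|u_1(t)-u_2(t)\|_{L^1}\le e^t\|\mu_{0,1}-\mu_{0,2}\|_{TV},\qquad0<t\le T.
\]
In particular, $\mu_0$ determines $u$, $\ell$ and $\nu$.
\end{thm}

\begin{proof}
Put $w=(u_1-u_2)^+$ and $\mathcal T=\partial_tw-\frac12\Delta w-p*w$. We claim that
\begin{equation}\label{eq:claimS}
\mathcal T\le\one_{\{\ell_1(t)<\ell_2(t)\}}\,\nu_2\qquad\text{in }Q_T .
\end{equation}
For $h\ge0$ and $e\in\R^d$, let $v(x,t)=u_1^\varsigma(x-he,t)-u_2^\varsigma(x,t)$. This function is smooth in $x$ and Lipschitz in $t$. Since $\nu_1\ge0$, Kato's inequality gives
\begin{equation}\label{eq:katoS}
\partial_tv^+-\tfrac12\Delta v^+-p*v^+\le\one_{\{v>0\}}\,\nu_{2,t}^\varsigma .
\end{equation}
Taking $h=0$ and $\varsigma\to0$ shows that $\mathcal T\le\nu_2$. Thus $\mathcal T$ is a Radon measure, and it suffices to prove \eqref{eq:claimS} separately over $Z$ and over its complement.

\emph{The set $Z$.} The set $Z\cap\{F<\sup F\}$ is a countable union of compact sets of zero capacity, so $\nu_2$ does not charge it by Lemma \ref{lem:linear}. By Assumption \ref{ass:F}(i), all maximum points of $F$ lie in the null set $Z$. Hence $\ell_2(t)<\sup F$ for every $t>0$, and the Skorokhod condition shows that $\nu_2$ does not charge the maximum points either. Therefore $\mathcal T\le0$ on $Z\times(0,T)$.

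\emph{The complement of $Z$.} Take $B$, $e$ and $0<h<h_0$ as in Assumption \ref{ass:F}(i). Let $B'$ be the concentric ball of half the radius, and put
\[
c=\min_{x\in\overline B}\big(F(x)-F(x-he)\big)>0 .
\]
Let $\varsigma$ be smaller than the radius of $B'$, and so small that $|F(x')-F(y)|<c$ whenever $x',y\in B$ and $|x'-y|\le2\varsigma$.

For a.e.\ $t$, the measure $\nu_{2,t}$ is concentrated on $\{F\le\ell_2(t)\}$. Fix such a $t$ with $\ell_2(t)\le\ell_1(t)$, and let $x\in B'$ satisfy $\nu_{2,t}^\varsigma(x)>0$. Then there is $y$ with $|y-x|\le\varsigma$ and $F(y)\le\ell_2(t)$. For $|x'-x|\le\varsigma$ we have
\[
F(x'-he)\le F(x')-c<F(y)\le\ell_1(t).
\]
So the barrier of $u_1$ vanishes on the ball of radius $\varsigma$ about $x-he$. Bounding $u_1$ by its barrier gives $u_1^\varsigma(x-he,t)=0$, and hence $v(x,t)\le0$.

The right-hand side of \eqref{eq:katoS} is therefore at most $\one_{\{\ell_1<\ell_2\}}\nu_{2,t}^\varsigma$ in $B'\times(0,T)$. Letting $\varsigma\to0$ and then $h\to0$ proves \eqref{eq:claimS} there. Such balls cover $\R^d\setminus Z$, so the claim follows.

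\emph{Conclusion.} The function $W(t)=\int w(x,t)\dd x$ is continuous on $(0,T]$. Testing \eqref{eq:claimS} with spatial cutoffs increasing to $1$, we obtain
\[
W(t)-W(s)\le\int_s^t\big(W+\one_{\{\ell_1<\ell_2\}}\big)\dd\tau,\qquad0<s<t\le T .
\]
The masses are equal, so $W=\int(u_2-u_1)^+=\frac12\|u_1-u_2\|_{L^1}$. The same inequality therefore holds with $\one_{\{\ell_2<\ell_1\}}$. Lemma \ref{lem:switch} gives $W(t)\le e^{t-s}W(s)$. By Lemma \ref{lem:linear},
\[
2W(s)\le e^s\|\mu_{0,1}-\mu_{0,2}\|_{TV}+2(e^s-1).
\]
Let $s\to0$. Finally, $u$ determines $\ell$ by definition and $\nu$ by \eqref{eq:weakS}.
\end{proof}

\subsection{The obstacle--mass problem}

\begin{prop}\label{prop:onesided}
Let Assumption \ref{ass:psi} hold, and let $(\chi_i,\Lambda_i,\nu_i)$, $i=1,2$, be generalized kinetic solutions. Put $W(t)=\int\chi_1\bar\chi_2(t)\dd x\dd\xi$. Then $W(0)\le\int(u_{0,1}-u_{0,2})^+$, and for $0\le s<t<T$,
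\begin{equation}\label{eq:oneG}
W(t)-W(s)\le\int_s^tW\dd\Lambda_1+(\mathrm d\Lambda_1-\mathrm d\Lambda_2)^+((s,t]).
\end{equation}
\end{prop}

\begin{proof}
Fix $\theta\in(0,1/2)$. Choose a smooth probability density $\rho$, supported in $[-1,1]$, with
\begin{equation}\label{eq:rho}
\int r\rho(r)\dd r=0,\qquad\int_{-\infty}^0\rho(r)\dd r\le\theta .
\end{equation}
For instance, place mass $\theta$ near $-1/2$ and the rest near the positive point that makes the mean zero. With $\delta$ from \eqref{eq:scales}, put $\rho_\delta=\delta^{-1}\rho(\cdot/\delta)$ and $S_\delta(r)=\int_{-\infty}^r\rho_\delta$. For $\varphi\in C_c^\infty(\R^d;[0,1])$, define
\[
\Psi(x,\xi,y,\zeta)=\varphi(x)\kappa_\varsigma(x-y)\rho_\delta(\xi-\zeta),\qquad
W_\varsigma(t)=\int\chi_1(x,\xi,t)\bar\chi_2(y,\zeta,t)\Psi .
\]

The function $\bar\chi_2$ satisfies \eqref{eq:kin} with the signs of $q_2$ and $\nu_2$ reversed. Apply the product rule $\mathrm d(gh)=h\dd g+g^-\mathrm dh$ to $g=\langle\chi_1,\phi_1\rangle$ and $h=\langle\bar\chi_2,\phi_2\rangle$. By linearity and density, the resulting identity extends from $\phi_1\otimes\phi_2$ to all of $C_c^1$. It also applies to $\Psi$, since cutting $\Psi$ off for large $|\xi|$ changes no term. Thus
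\[
W_\varsigma(t)-W_\varsigma(s)=I^{\mathrm{meas}}+I^{\mathrm{flux}}+I^{\mathrm{grow}}+I^{\mathrm{obs}},
\]
with time integrals over $(s,t]$. In the integrals against $\mathrm d\tau$ and $\mathrm d\Lambda_i$ we may replace $\chi_1^-$ by $\chi_1$, because they differ at only countably many times.

By monotonicity, $\chi_1(x,\cdot,\tau)$ is an average of the functions $\one_{\{\xi<r_1\}}$ over $r_1\in[0,\psi(x,\tau)]$. Likewise $\bar\chi_2(y,\cdot,\tau)$ is an average of the functions $\one_{\{\zeta>r_2\}}$. We use this to evaluate the integrals in $(\xi,\zeta)$.

\emph{The measure term.} We have
\[
I^{\mathrm{meas}}=-\int\partial_\xi\Big(\int\bar\chi_2\Psi\dd y\dd\zeta\Big)\dd q_1+\int\partial_\zeta\Big(\int\chi_1^-\Psi\dd x\dd\xi\Big)\dd q_2\le0,
\]
since $\bar\chi_2$ is nondecreasing and $\chi_1^-$ is nonincreasing in the kinetic variable.

\emph{The flux term.} It equals
\[
I^{\mathrm{flux}}=\int_s^t\!\!\int\chi_1\bar\chi_2\,\rho_\delta(\xi-\zeta)\Big[\kappa_\varsigma\,a(\xi)\cdot\nabla\varphi+\varphi\,(a(\xi)-a(\zeta))\cdot\nabla\kappa_\varsigma\Big].
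\]
Since $W\le1$, the first part is at most $T\|a\|_\infty\|\nabla\varphi\|_\infty+o(1)$ as $\varsigma\to0$. For the second part, note that
\[
\int_{\xi<r_1,\ \zeta>r_2}(a(\xi)-a(\zeta))\rho_\delta(\xi-\zeta)=\int_{-\infty}^{r_1-r_2}\rho_\delta(r)\big[f(r_1)-f(r_1-r)-f(r_2+r)+f(r_2)\big]\dd r .
\]
The bracket differs from $r\,(a(r_1)-a(r_2))$ by at most $2\delta\omega_a(\delta)$. Because $\rho$ has mean zero, the integral of $r\rho_\delta(r)$ over $r<r_1-r_2$ vanishes unless $|r_1-r_2|\le\delta$. The whole expression is therefore bounded by $3\delta\omega_a(\delta)$. The second part is at most $C_\varphi\delta\omega_a(\delta)/\varsigma$, which tends to zero by \eqref{eq:scales}.

\emph{The growth term.} For given $r_1$ and $r_2$, integration in $(\xi,\zeta)$ gives
\[
S_\delta(r_1-r_2)\,(r_1\dd\Lambda_1-r_2\dd\Lambda_2)\le(r_1-r_2)^+\dd\Lambda_1+r_2\,(\mathrm d\Lambda_1-\mathrm d\Lambda_2)^+ .
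\]
By Jensen's inequality and \eqref{eq:rho},
\[
(r_1-r_2)^+\le\int(r_1-r_2-r)^+\rho_\delta(r)\dd r=\int_{\xi<r_1,\ \zeta>r_2}\rho_\delta(\xi-\zeta).
\]
The average of $r_2$ has integral one in $y$. Hence
\[
I^{\mathrm{grow}}\le\int_s^tW_\varsigma\dd\Lambda_1+(\mathrm d\Lambda_1-\mathrm d\Lambda_2)^+((s,t]).
\]

\emph{The obstacle term.} Write $I^{\mathrm{obs}}=-J_1+J_2$, where
\begin{align*}
J_1&=\int\!\!\int\bar\chi_2(y,\zeta,\tau)\Psi(x,\psi(x,\tau),y,\zeta)\dd y\dd\zeta\dd\nu_1(x,\tau)\ge0,\\
J_2&=\int\!\!\int\chi_1^-(x,\xi,\tau)\Psi(x,\xi,y,\psi(y,\tau))\dd x\dd\xi\dd\nu_2(y,\tau).
\end{align*}
In $J_2$ we substitute the barrier, using $\chi_1^-\le\one_{\{\xi\le\psi(x,\tau)\}}$. This gives
\[
J_2\le\int\!\!\int\kappa_\varsigma(x-y)S_\delta\big(\psi(x,\tau)-\psi(y,\tau)\big)\dd x\dd\nu_2\le\Big(\theta+\|\rho\|_\infty\frac{\omega_\psi(\varsigma)}{\delta}\Big)\|\nu_2\|_{TV}.
\]

Collecting the four estimates, we find that, as $\varsigma\to0$,
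\begin{align}
W_\varsigma(t)-W_\varsigma(s)+J_1\le{}&\int_s^tW_\varsigma\dd\Lambda_1+(\mathrm d\Lambda_1-\mathrm d\Lambda_2)^+((s,t])\nonumber\\
&+T\|a\|_\infty\|\nabla\varphi\|_\infty+\theta\|\nu_2\|_{TV}+o(1).\label{eq:master}
\end{align}
For every $\tau$, we have $W_\varsigma(\tau)\to\int\varphi\chi_1\bar\chi_2(\tau)$ boundedly. Drop $J_1$ and let $\varsigma\to0$. Then let $\varphi\uparrow1$ with $\|\nabla\varphi\|_\infty\to0$, and finally let $\theta\to0$. This proves \eqref{eq:oneG}. The same computation across the single time $0$ gives the bound on $W(0)$.
\end{proof}

\begin{thm}\label{thm:uniqG}
Let Assumption \ref{ass:psi} hold. Every generalized kinetic solution is a kinetic solution, and any two kinetic solutions satisfy \eqref{eq:stabG} for $t\in[0,T)$. If they have the same initial value, then $\mathrm d\Lambda_1=\mathrm d\Lambda_2$ on the set of unsaturated times. If no time is saturated, then also $\nu_1=\nu_2$.
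\end{thm}

\begin{proof}
By the mass constraint, $\int\chi_1\bar\chi_2-\int\chi_2\bar\chi_1=\int(\chi_1-\chi_2)=0$. Thus \eqref{eq:oneG} holds for the same $W$ with the indices exchanged. Let $m_1$ and $m_2$ be the measures on the two right-hand sides. A Hahn decomposition of $\mathrm d\Lambda_1-\mathrm d\Lambda_2$ shows that $m_1\wedge m_2\le W\,(\mathrm d\Lambda_1\wedge\mathrm d\Lambda_2)$. By Lemma \ref{lem:switch},
\[
W(t)\le e^{\min\{\Lambda_1(t),\Lambda_2(t)\}}\int(u_{0,1}-u_{0,2})^+ .
\]
Comparing a generalized solution with itself gives $\chi\bar\chi(t)=0$, so $\chi(t)=\chi_{u(t)}$. For two solutions, $2W=\|u_1-u_2\|_{L^1}$, and \eqref{eq:stabG} follows.

Now let $u_1=u_2=u$. Subtract the two identities \eqref{eq:kin}, using test functions that are independent of $\xi$ on a large interval. This gives $\nu_1-\nu_2=u\dd x\,(\mathrm d\Lambda_1-\mathrm d\Lambda_2)$. In particular,
\[
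\nu_1\ge\sigma:=u\dd x\,(\mathrm d\Lambda_1-\mathrm d\Lambda_2)^+ .
\]
Apply \eqref{eq:master} with $s=0$ and with both solutions equal to the first one. Then $W_\varsigma\to0$, and
\[
J_1\ge\int_{\{\tau\le t\}}\!\int\varphi(x)\kappa_\varsigma(x-y)S_\delta\big(\psi(x,\tau)-u(y,\tau)\big)\dd y\dd\sigma(x,\tau).
\]
The inner integral tends to $\varphi(x)$ at each Lebesgue point $x$ of $u(\cdot,\tau)$ where $u<\psi$. Fatou's lemma gives
\[
\int_{\{u<\psi,\ \tau\le t\}}\varphi\dd\sigma\le T\|a\|_\infty\|\nabla\varphi\|_\infty+\theta\|\nu_1\|_{TV}.
\]
Hence $\sigma(\{u<\psi\})=0$. This means that $(\mathrm d\Lambda_1-\mathrm d\Lambda_2)^+$ is concentrated on saturated times. Exchanging the indices completes the proof.
\end{proof}

\begin{rem}
Saturated times must be excluded. If $f=0$, $\psi=\psi(x)$ and $u=\psi\one_E$ has mass one, then $(u,\Lambda,u\dd x\dd\Lambda)$ is a solution for every $\Lambda$.
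\end{rem}

\section{Existence of solutions}\label{sec:ex}

\subsection{The hydrodynamic limit}

Let $\mu^N_t$ be the empirical measure of the $N$-BBM, normalized to mass one and right-continuous in $t$. Let $\nu^N$ give mass $1/N$ to each space-time point at which a particle is removed. Ties in fitness may be broken by any adapted rule.

\begin{thm}\label{thm:exS}
Let Assumption \ref{ass:F} hold. For each probability measure $\mu_0$, problem \eqref{eq:S} has a weak solution $(u,\nu)$. If $\mu_0^N\to\mu_0$ weakly in probability, then, in probability, $\mu^N_t\to\mu_t$ weakly and uniformly in $t\in[0,T]$, and $\nu^N\to\nu$ weakly. Here $\mu_t=u(t)\dd x$ for $t>0$.
\end{thm}

\begin{proof}
Suitable initial configurations exist for every $\mu_0$, by independent sampling.

\emph{Step 1: tightness.} For $\phi\in C_c^2$, It\^o's formula gives
\begin{equation}\label{eq:ito}
\langle\mu^N_t,\phi\rangle=\langle\mu^N_0,\phi\rangle+\int_0^t\langle\mu^N_s,\mathcal A^*\phi\rangle\dd s-\int_{\R^d\times[0,t]}\phi\dd\nu^N+M^N_t .
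\end{equation}
The martingale $M^N$ consists of the Brownian part and the compensated births, so
\[
\mathbb E\sup_{t\le T}|M^N_t|^2\le\frac{4T}{N}\big(\|\nabla\phi\|_\infty^2+\|\phi\|_\infty^2\big).
\]
The number of removals is a Poisson process of rate $N$. Hence $\nu^N(\R^d\times[0,t])\to t$ uniformly in $t$, in probability.

Give the sub-probability measures on $\R^d$ the vague topology, which is compact and metrizable. Give the measures on $\R^d\times[0,T]$ the vague topology too. By \eqref{eq:ito} and the two estimates above, the laws of $(\mu^N,\nu^N)$ are tight, and every limit path $\mu$ is continuous. By Skorokhod's representation theorem, we may assume along a subsequence that $(\mu^N,\nu^N)\to(\mu,\nu)$ almost surely, with $\mu^N$ converging uniformly in time.

We have $\nu(\R^d\times I)\le|I|$ for every interval $I$. Also $\mathcal A^*\phi$ is continuous and vanishes at infinity. Therefore \eqref{eq:ito} passes to the limit, and $(\mu,\nu)$ satisfies \eqref{eq:weakS}.

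\emph{Step 2: no mass escapes.} Put $m(t)=\mu_t(\R^d)\le1$. Letting $\phi\uparrow1$ in \eqref{eq:weakS} gives
\[
m(t)\ge1+\int_0^tm(s)\dd s-t,\qquad\text{that is,}\qquad1-m(t)\le\int_0^t(1-m(s))\dd s .
\]
Hence $m\equiv1$, and Lemma \ref{lem:linear} applies. In particular $\nu$ has mass $T$. The family $(\mu_t)_{t\le T}$ is tight, so both convergences hold in the weak topology.

\emph{Step 3: the Skorokhod condition.} Let $c\in\mathbb Q$, $0\le g\in C_c(\{F<c\})$ and $0\le h\in C_c(\{F>c\})$. If a particle of fitness greater than $c$ is removed at time $t$, then all survivors have fitness greater than $c$. Thus
\[
\int h(x)\langle\mu^N_t,g\rangle\dd\nu^N(x,t)=0 .
\]
Since $\langle\mu^N_t,g\rangle$ converges uniformly to a continuous function, the same identity holds for $(\mu,\nu)$. Let $g$ and $h$ increase along sequences to the indicators of the two open sets. We obtain
\[
\nu\big(\{(x,t):\ell(t)<c<F(x)\}\big)=0 .
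\]
The union over $c\in\mathbb Q$ gives $\nu(\Omega)=0$.

Every limit point is thus almost surely a weak solution with initial value $\mu_0$. By Theorem \ref{thm:uniqS} it is deterministic and independent of the subsequence. Convergence in probability follows.
\end{proof}

\subsection{Penalization of the obstacle--mass problem}

We use the following classical facts \cite{Kr,Be,Pe}. For $u_0\in L^1$ and $h\in L^1(Q_T)$, the equation $\partial_tu+\nabla\cdot f(u)=h$ has a unique entropy solution $u\in C([0,T];L^1)$, and $\frac{\mathrm d}{\mathrm dt}\int u=\int h$. Two solutions satisfy
\begin{equation}\label{eq:K}
\frac{\mathrm d}{\mathrm dt}\int(u-\tilde u)^+\le\int_{\{u>\tilde u\}}(h-\tilde h)+\int_{\{u=\tilde u\}}(h-\tilde h)^+ .
\end{equation}
This remains true when $\tilde u\ge0$ is a solution depending only on $t$. A bounded solution satisfies
\[
\partial_t\chi_u+a(\xi)\cdot\nabla\chi_u=\delta_0(\xi-u)h+\partial_\xi m
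\]
for a measure $m\ge0$ with bounded support in $\xi$.

Let $v$ be the entropy solution with $h=0$ and initial value $\min\{u_0,\psi_*\}$. As in \cite{ANR}, we require enough room under the obstacle:
\begin{equation}\label{eq:comp}
\int_{\{v(t)>0\}}\psi(x,t)\dd x>1\qquad\text{for all }t\in[0,T].
\end{equation}
The integral is the supremum over $K$ of the continuous functions $\int\min\{Kv(t),\psi(t)\}$. So \eqref{eq:comp} holds for small $T$ whenever the initial time is unsaturated. It holds for every $T$ if $\psi_*|\{u_0>0\}|>1$. Indeed, $k^{-1}\int\min\{v(t),k\}$ is nondecreasing in $t$ and tends to $|\{v(t)>0\}|$ as $k\downarrow0$.

The penalized problem is
\begin{equation}\label{eq:pen}
\partial_tu_n+\nabla\cdot f(u_n)=\lambda_nu_n-\nu_n,\qquad\nu_n=n(u_n-\psi)^+,\qquad\lambda_n(t)=\int\nu_n(x,t)\dd x,
\end{equation}
with initial value $u_0$. Put $\Lambda_n(t)=\int_0^t\lambda_n$.

\begin{thm}\label{thm:exG}
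Let Assumption \ref{ass:psi} and \eqref{eq:comp} hold. Then \eqref{eq:G} has exactly one kinetic solution $(u,\Lambda,\nu)$. Moreover, $u_n\to u$ in $L^1(Q_T)$ and $\Lambda_n\to\Lambda$ uniformly.
\end{thm}

\begin{proof}
\emph{Step 1: the penalized problem.} The right-hand side of \eqref{eq:pen} is a locally Lipschitz function of $u_n\in L^1$. By \eqref{eq:K}, Picard iteration gives a local solution. Its mass solves $y'=\lambda_n(y-1)$ with $y(0)=1$, so it equals one. We apply \eqref{eq:K} to compare $u_n$ in turn with $0$, with $v$ and with $Me^{\Lambda_n}$. Since $v\le\psi_*$, this gives
\[
0\le v\le u_n\le Me^{\Lambda_n}.
\]
Thus $\lambda_n\le n$, and the solution is global. By \eqref{eq:subst}, the triple $(\chi_{u_n},\Lambda_n,\nu_n)$ satisfies \eqref{eq:kin} with
\[
q_n=m_n+\nu_n\one_{\{\psi<\xi<u_n\}}\ge0 .
\]

\emph{Step 2: the multiplier.} By \eqref{eq:comp} and the compactness of $[0,T]$, there are $K,\beta>0$ such that $\int\min\{Kv(t),\psi(t)\}\ge1+\beta$ for all $t$. Let $0<\varepsilon\le\psi_*\min\{1/6,\beta/12\}$. The set $\{u_n(t)>\psi(t)-3\varepsilon\}$ has measure at most $2/\psi_*$. Hence
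\[
1+\beta\le\int\min\{Ku_n,\psi\}\le K\int_{\{u_n\le\psi-3\varepsilon\}}u_n+1+\frac{6\varepsilon}{\psi_*},
\]
so that
\begin{equation}\label{eq:room}
\int_{\{u_n\le\psi-3\varepsilon\}}u_n\ge c_0:=\frac{\beta}{2K}.
\end{equation}

By mollifying $\psi$, choose a smooth function $\phi(x,\xi,t)\in[0,1]$ with bounded derivatives. We take it nondecreasing in $\xi$, equal to $0$ for $\xi\le\psi-3\varepsilon$, and equal to $1$ for $\xi\ge\psi-\varepsilon$. It is an admissible test function for $u_n$ after a spatial cutoff, by the measure bound above. The $q_n$ term is nonpositive. Since $\phi=1$ at the barrier, the reflection term is $-\lambda_n=-\lambda_n\int u_n$. With $E=\langle\chi_{u_n},\phi\rangle\ge0$, we obtain
\[
\int_s^t\!\!\int u_n\big(1-\phi(x,u_n,\tau)\big)\dd x\dd\Lambda_n\le E(s)+C_\varepsilon(t-s).
\]
Also $E(s)\le\int(u_n-\psi+3\varepsilon)^+\le\lambda_n(s)/n+6\varepsilon/\psi_*$. Together with \eqref{eq:room}, this gives
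\begin{equation}\label{eq:Lambda}
c_0\big(\Lambda_n(t)-\Lambda_n(s)\big)\le\frac{\lambda_n(s)}{n}+\frac{6\varepsilon}{\psi_*}+C_\varepsilon(t-s).
\end{equation}

Since $\lambda_n(0)=0$, we have $\Lambda_n(T)\le C$. Given $s$ and $h>0$, there is $s'\in[(s-h)^+,s]$ with $\lambda_n(s')\le C/h$. Apply \eqref{eq:Lambda} from $s'$, and let $n\to\infty$, $h\to0$ and $\varepsilon\to0$ in this order. It follows that every pointwise limit of a subsequence of $\Lambda_n$ is continuous. By Helly's theorem and monotonicity, a subsequence converges uniformly to a continuous $\Lambda$.

\emph{Step 3: passage to the limit.} The functions $u_n$ are uniformly bounded, and $\|\nu_n\|_{TV}=\Lambda_n(T)$. Testing with $\xi$ gives
\[
\|q_n\|_{TV}\le\frac12\int u_0^2+\int_0^T\!\!\int u_n^2\dd x\dd\Lambda_n\le C.
\]
A spatial cutoff and Gronwall's lemma give the tail bound
\[
\int_{|x|>2R}u_n(t)\le C\int_{|x|>R}u_0+\frac CR .
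\]
By \eqref{eq:kin}, for each $\phi\in C_c^1$ the functions $t\mapsto\langle\chi_{u_n}(t),\phi\rangle$ have uniformly bounded variation. Along a further subsequence, $q_n\to q$ and $\nu_n\to\nu$ vaguely, and $\chi_{u_n}(t)\to\chi(t)$ weakly-$*$ for every $t$.

For $\phi\in C_c^2$, put $b_n=\langle\chi_{u_n},\partial_\xi(\xi\phi)\rangle$. These functions also have uniformly bounded variation. Integration by parts gives $\int_0^tb_n\dd(\Lambda_n-\Lambda)\to0$, and $\int_0^tb_n\dd\Lambda$ converges by dominated convergence. The reflection term converges because $\phi(x,\psi(x,s))$ is continuous. Hence \eqref{eq:kin} holds in the limit, except at the countably many times charged by $q+\nu$. At those times we replace $\chi$ by its right limit. Then \eqref{eq:kin} holds for all $t<T$, and it extends to $\phi\in C_c^1$ by density.

Since $\int_{Q_T}(u_n-\psi)^+=\Lambda_n(T)/n\to0$, the function $\chi(t)$ vanishes above $\psi$ for a.e.\ $t$. By right-continuity it does so for every $t<T$. The tail bound preserves the mass. Thus $(\chi,\Lambda,\nu)$ is a generalized kinetic solution, and $\chi=\chi_u$ by Theorem \ref{thm:uniqG}.

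We have $u(t)\ge v(t)$, so $\int\min\{Ku(t),\psi(t)\}>1$ and no time is saturated. By Theorem \ref{thm:uniqG} the triple is unique, and the whole sequence converges. Finally,
\[
\int_{Q_T}|u_n-u|=\int(\chi_{u_n}-\chi_u)(1-2\chi_u)\longrightarrow0
\]
by weak-$*$ convergence and the tail bound.
\end{proof}

\appendix
\section{Entropy solutions of the obstacle--mass problem}\label{app}

In this appendix, $f\in C^1$ is Lipschitz with $f(0)=0$, and $\psi\in W^{1,1}_{\mathrm{loc}}(Q_T)$ is positive and possibly unbounded. Write $H(g)=\partial_tg+\nabla\cdot f(g)$.

An \emph{entropy solution} in the sense of \cite{ANR} is a pair $(u,\lambda)$ with $0\le\lambda\in L^\infty(0,T)$ and with $u\in L^\infty(0,T;BV(\R^d))$ bounded. It satisfies $0\le u\le\psi$ and $\int u(t)=1$, attains $u_0$ in $L^1$, and obeys, for every $k\in[0,1]$,
\begin{equation}\label{eq:ANR}
\partial_t|u-k\psi|+\nabla\cdot\big[\sgn(u-k\psi)(f(u)-f(k\psi))\big]\le\sgn(u-k\psi)\big(\lambda u-H(k\psi)\big).
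\end{equation}

\begin{prop}\label{prop:ANR}
Any two entropy solutions satisfy \eqref{eq:stabG} with $\Lambda_i(t)=\int_0^t\lambda_i$. If their initial values agree, then $\lambda_1=\lambda_2$ at a.e.\ unsaturated time. If Assumption \ref{ass:psi} also holds, every entropy solution is a kinetic solution.
\end{prop}

\begin{proof}
Taking $k=0$ in \eqref{eq:ANR} shows that $\nu:=\lambda u-H(u)$ is a nonnegative measure. It is finite by the mass constraint. Letting $k\uparrow1$ gives
\[
\nu\le2\cdot\one_{\{u=\psi\}}\big(\lambda u-H(\psi)\big).
\]
Thus $\nu\in L^1(Q_T)$, and $\nu=0$ a.e.\ on $\{u<\psi\}$. In particular $u\in BV_{\mathrm{loc}}(Q_T)$.

The function $\psi$ has no jumps, and its precise value bounds both traces $u^\pm$ at $\mathcal H^d$-a.e.\ jump point of $u$. The jump part of \eqref{eq:ANR}, taken for rational $k$, therefore gives Kruzhkov's jump inequality for every constant between $u^-$ and $u^+$. By Vol'pert's chain rule \cite[Theorem 3.96]{AFP}, $u$ is the entropy solution of $H(u)=h:=\lambda u-\nu$. Since $\delta_0(\xi-u)\nu=\delta_0(\xi-\psi)\nu$, its kinetic formulation is \eqref{eq:kin}.

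Consider two solutions. The absolutely continuous parts of their derivatives agree a.e.\ on $\{u_1=u_2\}$, so $h_1=h_2$ there. On $\{u_1>u_2\}$ we have $u_2<\psi$, and hence $\nu_2=0$. With $W=\int(u_1-u_2)^+$, inequality \eqref{eq:K} gives
\[
W'\le\int_{\{u_1>u_2\}}(\lambda_1u_1-\lambda_2u_2)\le\lambda_1W+(\lambda_1-\lambda_2)^+ .
\]
Exchanging the indices and applying Lemma \ref{lem:switch} proves \eqref{eq:stabG}. If $u_1=u_2=u$, then $(\lambda_1-\lambda_2)u=\nu_1-\nu_2=0$ a.e.\ on $\{u<\psi\}$. This proves the statement on the multipliers.
\end{proof}

\end{document}
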